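\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\def\Z{\mathbb Z}\def\R{\mathbb R}\def\N{\mathbb N}
\def\E{\mathbb E}\def\P{\mathbb P}\def\Q{\mathbb Q}
\def\cK{\mathcal K}\def\cD{\mathcal D}\def\cE{\mathcal E}
\def\cC{\mathcal C}\def\cP{\mathcal P}\def\cG{\mathcal G}
\def\eps{\varepsilon}\def\la{\langle}\def\ra{\rangle}
\def\Lb{\Lambda^{\rm b}}\def\Li{\Lambda^{\rm i}}\def\fl{\mathfrak l}
\def\Res{\mathrm{Res}}
\newcommand{\step}[1]{\medskip\noindent{\bf Step #1:}}
\newcommand{\pt}[1]{\medskip\noindent{\bf #1}}

\begin{document}

\title{Parabolic Anderson model with a conservative catalyst:\\
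sharp asymptotics of the quenched Lyapunov exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the equation $\partial u/\partial t=\kappa\Delta u+\gamma\xi u$ on $\Z^d$, where $\xi$ is a Poisson field of independent random walks or the symmetric exclusion process, in equilibrium at density $\nu$, and $\gamma\neq0$. We determine how the \emph{quenched Lyapunov exponent} $\lambda_0(\kappa)=\lim_{t\to\infty}\frac1t\log u(0,t)$ behaves at both ends of the $\kappa$-axis, in every dimension. As $\kappa\to\infty$, the excess $\lambda_0(\kappa)-\gamma\nu$ is asymptotic to an explicit multiple of
\[
\kappa^{-1/3}(\log\kappa)^{2/3}\quad(d=1),\qquad
\kappa^{-1}\log\kappa\quad(d=2),\qquad \kappa^{-1}\quad(d\geq3).
\]
As $\kappa\downarrow0$, it is asymptotic to a multiple of $1/\log(1/\kappa)$ when $d\geq2$, with a constant given by a last passage problem for the Gaussian free field. In $d=1$ this law fails, and the correct order is $(\log\log(1/\kappa))^{3/2}/\log(1/\kappa)$. For these two catalysts, this answers questions of G\"artner, den Hollander and Maillard. The results persist when $\Delta$ carries uniformly elliptic conductances with the clustering property. The proofs combine a multiscale bound on the time a path can spend near rare configurations with spectral estimates, chaining and a Gaussian coupling.

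\medskip\noindent
{\it MSC 2020.} Primary 60K35, 60H25, 82C44; Secondary 60F10, 60K37.\\
{\it Key words and phrases.} Parabolic Anderson equation, quenched Lyapunov exponent, exclusion process, independent random walks, random conductances, last passage percolation.
\end{abstract}

\section{Introduction and main results}

For the parabolic Anderson model driven by a conservative particle system, the growth rates of the moments are known precisely for slow and for fast diffusion (see the survey \cite{survey}). For the growth rate of the solution itself, the literature offers limits and one-sided bounds. This paper finds its asymptotics in both regimes, with and without conductances.

\subsection{The equation}

Fix symmetric conductances $\cK(x,y)$ on the edges of $\Z^d$, with $\inf\cK=1$ and $\sup\cK<\infty$, and put $\Delta^\cK f(x)=\sum_{y\sim x}\cK(x,y)[f(y)-f(x)]$. The main example is $\cK\equiv1$, for which we write $\Delta$. Given $\kappa>0$ and $\gamma\in\R\setminus\{0\}$, we study
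\begin{equation}\label{pam}
\frac{\partial}{\partial t}u(x,t)=\kappa\Delta^\cK u(x,t)+\gamma\xi(x,t)u(x,t),\qquad u(\cdot,0)=\delta_0 .
\end{equation}
The particles of $\xi$ are catalysts when $\gamma>0$ and traps when $\gamma<0$. Let $X$ be the random walk with generator $\kappa\Delta^\cK$, with law $P_x$ when started at $x$. Since $X$ is reversible, the Feynman-Kac formula gives
\[
u(0,t)=E_0\Big(\exp\Big\{\gamma\int_0^t\xi(X_s,s)\,ds\Big\};\,X_t=0\Big).
\]

\subsection{Choices of catalyst}

The process $\xi_t=\xi(\cdot,t)$ moves a particle from $x$ to a neighbour $y$ at rate $c_{xy}(\xi_t)$. It starts from a reversible product measure $\mu$ with density $\nu$ and one-site variance $\chi$. Its law is denoted by $\P$.

\pt{(ISRW) Independent simple random walks:} $c_{xy}(\eta)=\eta(x)$, the marginals of $\mu$ are Poisson, $\nu>0$ and $\chi=\nu$.

\pt{(SEP) Symmetric exclusion process:} $c_{xy}(\eta)=\eta(x)(1-\eta(y))$, the marginals of $\mu$ are Bernoulli, $\nu\in(0,1)$ and $\chi=\nu(1-\nu)$.

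\medskip\noindent
In both cases $\mu(c_{xy})=\chi$ and $c_{xy}-c_{yx}=\eta(x)-\eta(y)$. We put $\sigma=|\gamma|\sqrt\chi$.

\subsection{The quenched Lyapunov exponent}

By superadditivity, the limit
\[
\lambda_0(\kappa\cK)=\lim_{t\to\infty}\frac1t\log u(0,t)=\sup_{t>0}\frac1t\,\E\log u(0,t)
\]
exists $\P$-a.s.\ \cite{GHM12,EHM16}. For $\cK\equiv1$ it is denoted by $\lambda_0(\kappa)$.

\begin{definition}[\cite{EHM16}]
$\cK$ has the clustering property if, for every value $k$ of $\cK$ and every $\delta>0$, there are arbitrarily large boxes on which $|\cK-k|<\delta$.
\end{definition}

\noindent
Constant fields have this property, and so does almost every realisation of an i.i.d.\ field. Erhard, den Hollander and Maillard \cite{EHM16} proved that it implies
\begin{equation}\label{pocket}
\lambda_0(\kappa\cK)\geq\sup\{\lambda_0(\kappa k)\colon k\text{ a value of }\cK\}.
\end{equation}

Let $G_d=(-\Delta)^{-1}(0,0)$ for $d\geq3$. Let $K_2\approx0.171$ be the best constant in the inequality $\|g\|_4^4\leq K_2\|\nabla g\|_2^2\|g\|_2^2$ on $\R^2$ (see \cite{W83}). Our first result concerns fast diffusion.

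\begin{theorem}\label{th:fast}
Let $\xi$ be ISRW or SEP, and suppose that $\cK$ has the clustering property. As $\kappa\to\infty$,
\begin{equation}\label{Lambda}
\lambda_0(\kappa\cK)-\gamma\nu\ \sim\ \Lambda(\kappa):=
\begin{cases}
\frac14\,(3\sigma^2\log\kappa)^{2/3}\,\kappa^{-1/3},&d=1,\\[3pt]
\big(\frac1{2\pi}+K_2\big)\,\sigma^2\,\kappa^{-1}\log\kappa,&d=2,\\[3pt]
G_d\,\sigma^2\,\kappa^{-1},&d\geq3.
\end{cases}
\end{equation}
\end{theorem}

Slow diffusion leads to a last passage problem. A \emph{path} on $[0,T]$ is a nearest-neighbour walk $0=x_0,\dots,x_m=0$ together with jump times $0\leq t_1\leq\dots\leq t_m\leq T$. Let $\cP_T(v)$ be the set of paths with $m\leq vT$. Let $\Res(x,y)$ be the effective resistance in $\Z^d$ with unit conductances. Let $W(x,t)$ be the centred Gaussian field with stationary independent increments in $t$ such that
\[
W(0,t)=0,\qquad \E[(W(x,t)-W(y,t))^2]=2t\,\Res(x,y).
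\]
Thus $W$ is a Brownian motion whose increments are Gaussian free fields. Define
\begin{equation}\label{alpha}
\alpha_d=\lim_{T\to\infty}\frac1T\,\E\sup_{X\in\cP_T(1)}\int_0^TW(X_t,dt),
\end{equation}
where the limit exists by superadditivity.

\begin{theorem}\label{th:slow}
Let $\xi$ be ISRW or SEP, and let $\cK$ be arbitrary.\\
{\rm(i)} If $d\geq2$, then $0<\alpha_d<\infty$ and
\[
\lambda_0(\kappa\cK)-\gamma\nu\sim\frac{\alpha_d^2\,\sigma^2}{4\log(1/\kappa)},\qquad\kappa\downarrow0.
\]
{\rm(ii)} If $d=1$, then there are $0<c<C<\infty$ such that, for $\kappa$ small enough,
\[
c\,\frac{(\log\log(1/\kappa))^{3/2}}{\log(1/\kappa)}\leq\lambda_0(\kappa\cK)-\gamma\nu\leq C\,\frac{(\log\log(1/\kappa))^{3/2}}{\log(1/\kappa)}.
\]
\end{theorem}

\subsection{Discussion and outline}

{\bf 1.} G\"artner and den Hollander \cite[Section 1.6]{GH06} asked how $\lambda_0$ depends on the parameters. G\"artner, den Hollander and Maillard \cite{GHM12} obtained a lower bound of order $1/\log(1/\kappa)$ as $\kappa\downarrow0$. Their upper bounds do not match it, and need conditions that ISRW and SEP violate. The open problems in \cite[Section 1.5]{GHM12} include closing this gap and finding the asymptotics as $\kappa\to\infty$ in the weakly catalytic regime. Convergence of $\lambda_0(\kappa)$ to the mean of the potential was proved under mixing conditions in \cite{EHM14} for $\kappa\downarrow0$ and in \cite{EHM15} for $\kappa\to\infty$. Moving traps were studied in \cite{DGRS}.

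\pt{2.} For $\gamma>0$, Theorem~\ref{th:fast} can be compared with the annealed exponents $\lambda_p$ (see \cite{GH06,survey}). In $d=1,2$ these equal $\infty$ for ISRW and $\gamma$ for SEP, and so give no information. In $d\geq3$, when finite, they satisfy $\kappa(\lambda_p-\gamma\nu)\to G_d\sigma^2$, except for an additional polaron term in $d=3$. This already gives our upper bound for $d\geq4$ when $\lambda_1<\infty$. Theorem~\ref{th:fast} shows that the polaron term is absent from $\lambda_0$, and that $\lambda_0$ has the same asymptotics when all the $\lambda_p$ are infinite.

\pt{3.} Two effects contribute to \eqref{Lambda}. Small-scale fluctuations of $\xi$ produce a \emph{bulk} term, which is the same everywhere. In $d=1,2$ the walk also exploits rare \emph{islands} of size $\ell=(\kappa/\Lambda)^{1/2}$. Because particles are conserved, an island lives for a time $\ell^2$. In that time the walk can afford to travel a distance $\kappa\ell$, so it can pick the best of $\kappa^d$ islands. The value of that island is the one known from Schr\"odinger operators with static white noise potential \cite{McK,CZ}. In $d=2$ the two effects have the same order.

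\pt{4.} For space-time white noise, $\lambda_0(\kappa)\sim C/\log(1/\kappa)$ in every dimension \cite{CKM,CMS}. Theorem~\ref{th:slow}(i) is the analogue for particle systems, and the passage to a last passage problem follows those papers. In $d=1$ the field $W$ is a Brownian sheet, and of order $\log\log(1/\kappa)$ spatial scales contribute equally. The exponent $\frac32$ is twice the exponent $\frac34$ in the grid matching theorem of Leighton and Shor \cite{LS}. We borrow their mechanism for both bounds (see also \cite{T14,DW}).

\pt{5.} It is conjectured in \cite{EHM16} that \eqref{pocket} can be reversed if $k$ ranges over the convex hull of the values of $\cK$. Our theorems show that, after subtraction of $\gamma\nu$, the ratio of the two sides of \eqref{pocket} tends to $1$ as $\kappa\to\infty$, and also as $\kappa\downarrow0$ when $d\geq2$. So the conjecture holds to leading order in these limits. We do not address it at fixed $\kappa$. Nor do we obtain a constant in Theorem~\ref{th:slow}(ii), or treat the voter model.

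\pt{Outline.} Section~\ref{S2} bounds the time a path can spend near rare configurations. Estimates of this type go back to Kesten and Sidoravicius \cite{KS} and to \cite{EHM14,EHM15}. Ours rests on the spectral gap, and is precise enough to produce the number $\kappa^d$ above. Section~\ref{S3} analyses the frozen environment, and Section~\ref{S4} proves Theorem~\ref{th:fast}. Sections~\ref{S5}--\ref{S6} prove Theorem~\ref{th:slow} and are independent of Sections~\ref{S3}--\ref{S4}.

\section{Preparatory facts and corridor estimates}\label{S2}

Section~\ref{S2.1} fixes notation and lists standard tools. Section~\ref{S2.2} contains the multiscale estimate.

\subsection{Preparatory facts}\label{S2.1}

We write $|x|$ for the supremum norm, $Q(x,r)$ for the box of radius $r$ around $x$, $Q_r=Q(0,r)$, and $\theta_x$ for the shift. The symbols $\|\cdot\|$ and $\la\cdot,\cdot\ra$ refer to $\ell^2(\Z^d)$, and $\|\nabla g\|^2=\la g,-\Delta g\ra$. Large lengths are tacitly rounded to integers. Constants $c,C$ may depend on $d,\nu,\gamma,\sup\cK$ and on parameters declared fixed.

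Put $V=\gamma(\xi-\nu)$, and use the same letter for $\gamma(\eta-\nu)$ under $\mu$. Let $U_{s,t}(x,y)$ be the Feynman-Kac weight, for the potential $V$, of the trajectories from $(x,s)$ to $(y,t)$. Let $U^Q_{s,t}(x,y)$ be the weight of those that stay in $Q$. Then
\[
\lambda:=\lambda_0(\kappa\cK)-\gamma\nu=\lim_{t\to\infty}\tfrac1t\log U_{0,t}(0,0)=\sup_{t>0}\tfrac1t\,\E\log U_{0,t}(0,0).
\]
The Dirichlet form of $\xi$ is $\cD=\sum_{\{x,y\}}\cD_{xy}$, with $\cD_{xy}(f)=\mu(c_{xy}[f(\eta^{x,y})-f(\eta)]^2)$ and $\eta^{x,y}=\eta-\delta_x+\delta_y$.

\pt{(F1)} Let $F_t$ be local functions of at most linear growth, piecewise constant in $t$. If $\mu(F_tf^2)\leq\cD(f)$ for all $t$ and all bounded local $f$, then $\E\exp\int_0^TF_t(\xi_t)\,dt\leq1$ (see \cite[Appendix 1.7]{KL}). We combine this with the following union bound: if $\E e^{\beta Z_k}\leq1$ for $k\leq n$, then $\E\max_kZ_k\leq\beta^{-1}\log n$ and $\E(\max_kZ_k-\beta^{-1}\log n)_+\leq\beta^{-1}$.

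\pt{(F2)} Take finitely many disjoint cubes of side $R$. Let $\bar f$ be the conditional expectation of $f$ given their particle numbers and the configuration outside. Then $\mu((f-\bar f)^2)\leq CR^2\cD(f)$. This is the tensorised spectral gap, elementary for ISRW and proved in \cite{Q92} for SEP.

\pt{(F3)} For $a\in\ell^2(\Z^d)$ we have $\mu(|\la a,V\ra|>t\|a\|)\leq Ce^{-t}$, by the exponential Chebyshev inequality.

\pt{(F4)} Average the Green function of $\Delta$ in the Euclidean ball of radius $s$, with pole at $0$, over the integers $s\in[R,2R)$. Call the result $\Gamma_R$. Then $-\Delta\Gamma_R=\delta_0-H_R$, where $H_R$ is a symmetric probability kernel, and both kernels vanish outside $Q_{2R+1}$. By \cite[Sections 1.5--1.7]{Law}, or by direct computation in $d=1$,
\[
H_R\leq CR^{-d},\quad\la\Gamma_R,H_R\ra\leq CR^{2-d},\quad
\|\nabla\Gamma_R\|^2=\begin{cases}O(R),&d=1,\\ \frac1{2\pi}\log R+O(1),&d=2,\\ G_d+o(1),&d\geq3.\end{cases}
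\]
Moreover, $|\nabla\Gamma_R|\leq1$ on each edge, because $\nabla\Gamma_R$ is an average of unit currents. The Poincar\'e inequality gives $\|\Gamma_R\|\leq CR\|\nabla\Gamma_R\|$.

\pt{(F5)} Tile $\Z^d$ by cubes of side $s$. If $\phi$ sums to zero on each cube, then the $\ell^1$-Poincar\'e inequality for $g^2$ gives $|\la\phi,g^2\ra|\leq Cs\max|\phi|\,\|g\|\,\|\nabla g\|$. The maximum runs over the cubes that meet the support of $g$.

\subsection{Rare configurations along corridors}\label{S2.2}

\begin{definition}
Let $n=\lceil T/\tau\rceil$. A $(v,\tau)$-corridor is a family of boxes $\cC_t=Q(x_i,\rho_i)$, $t\in[i\tau,(i+1)\tau)$, $0\leq i<n$, with $x_0=0$, $|x_{i+1}-x_i|\leq\rho_i$ and $\sum_i\rho_i\leq vn\tau$. For $F\geq0$ put
\[
\Phi_T(F;v,\tau)=\frac1T\,\E\sup_{\cC}\int_0^T\max_{x\in\cC_t}F(\theta_x\xi_t)\,dt,
\]
with the supremum over all $(v,\tau)$-corridors.
\end{definition}

\noindent
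Merging consecutive boxes and adding their radii shows that $\Phi_T$ can only increase when $\tau$ is replaced by a multiple of $\tau$.

\begin{proposition}\label{prop:cor}
Fix $\delta\in(0,1)$ and $A\geq1$. Let $b$ be an indicator that depends on the sites in $Q_r$, and put $b^*=\max_{x\in Q_r}b\circ\theta_x$ and $q=\mu(b^*)$. For $v\geq1$, $r\leq\tau\leq r^A$ and $T>0$,
\[
\Phi_T(b;v,\tau)\leq C\Big(\frac{v\tau}r\,q^{(1-\delta)/d}+\frac{r^{2+2\delta}}\tau+vr^{-A}\Big).
\]
\end{proposition}

\begin{proof}
Since $\Phi_T\leq1$, we may take $r$ large.

\step1 Tile $\Z^d$ by cubes of side $R=r^{1+\delta}$, and let $\cG$ be generated by their particle numbers. Let $b'$ indicate that $Q_{3R}$ contains a cube of side $R$ whose density differs from $\nu$ by more than $R^{-d/2+\delta/8}$. By (F3), $\mu(b')\leq\exp(-R^c)$. We claim that
\begin{equation}\label{ens}
\mu(b^*\circ\theta_z\mid\cG)\leq Cq^{1-\delta}\quad\text{on }\{b'\circ\theta_z=0\}.
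\end{equation}
The box $Q(z,2r)$ meets at most $2^d$ tiles and covers less than half of each. Condition a tile on having density $\nu'$ close to $\nu$. By the local limit theorem, the law of any half of it is at most $C$ times the product measure with density $\nu'$. The resulting product measure on $Q(z,2r)$ has a Radon-Nikodym derivative with respect to $\mu$ whose $L^{1/\delta}$-norm is at most $\exp(Cr^dR^{-d+\delta/4})\leq C$. H\"older's inequality gives \eqref{ens}.

\step2 We show that, for every $\tau\geq r$,
\begin{equation}\label{rec}
\Phi_T(b;v,\tau)\leq C\frac{v\tau}r\,q^{(1-\delta)/d}+C\frac{R^2}\tau+2\,\Phi_T(b';5v,\tau)\,1_{\{T>\tau\}}.
\end{equation}
If $T\leq\tau$, then all corridors lie in $Q_{v\tau}$. Hence $\Phi_T\leq1\wedge C(v\tau/r)^dq$, and we use that $1\wedge y\leq y^{1/d}$.

Let $T>\tau$ and $\bar\rho=\lceil v\tau\rceil$. Move each $x_i$ to a nearest point of $\bar\rho\Z^d$, and replace $\rho_i$ by a multiple $\rho_i'$ of $\bar\rho$ in $[\rho_i+\bar\rho,\rho_i+2\bar\rho]$. This gives a $(5v,\tau)$-corridor $\cC'\supset\cC$. Since $\sum_i\rho_i'/\bar\rho\leq3n$, there are at most $e^{Cn}$ such corridors. For each of them, put $B_t=\max_{x\in\cC'_t}b\circ\theta_x$ and $B'_t=\mu(B_t\mid\cG)$. By (F2),
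\[
\mu(B_tf^2)\leq2\mu((f-\bar f)^2)+2\mu(B_t\bar f^{\,2})\leq CR^2\cD(f)+2\mu(B'_tf^2).
\]
So (F1) gives $\E\max_{\cC'}\int_0^T(B_t-2B_t')(\xi_t)\,dt\leq CR^2n$. Covering $\cC'_t$ by $C(\rho_i'/r)^d$ boxes of radius $r$ and using \eqref{ens} and $B_t'\leq1$, we get
\[
B_t'\leq C\frac{\rho_i'}r\,q^{(1-\delta)/d}+\max_{x\in\cC_t'}b'\circ\theta_x.
\]
Since $n\leq2T/\tau$, integration over $t$ yields \eqref{rec}.

\step3 Apply \eqref{rec} to $b'$, and so on. At level $k\geq1$ the radius is $r_k=3r_{k-1}^{1+\delta}$, with $r_0=r$, and the speed is $5^kv$. As time step choose a multiple $\tau_k\in[r_k^{A+4},2r_k^{A+4}]$ of the previous one. The iteration stops when $\tau_k\geq T$. The levels $k\geq1$ contribute at most
\[
C\sum_{k\geq1}2^k\big(5^kv\,r_k^{A+4}e^{-r_k^c}+r_k^{-A}\big)\leq Cvr^{-A}.\qedhere
\]
\end{proof}

Let $F\geq0$ depend on a large parameter $z$, such as $\kappa$. We call $F$ \emph{negligible} if it depends only on the sites in $Q_{z^C}$ and $\|F\|_{L^p(\mu)}=O(z^{-A})$ for all $p$ and $A$. By (F3), an example is $(|\la a,V\ra|-z^{c}\|a\|)_+$ for $a$ supported in $Q_{z^C}$ with $\|a\|\leq1$.

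\begin{corollary}\label{cor:neg}
Fix $A\geq1$. If $F$ is negligible, then $\Phi_T(F;v,\tau)\leq C\sqrt v\,z^{-A}$ for all $v\geq1$, $\tau\leq z^A$ and $T>0$.
\end{corollary}

\begin{proof}
Let $F$ depend on $Q_r$, with $r=z^C\geq z$. Then $F\leq r^{-A}(1+\sum_{j\geq0}2^{j+1}b_j)$, where $b_j=1\{F>2^jr^{-A}\}$. By Markov's inequality, $\mu(b_j)$ decays faster than any power of $r_j=2^jr$. Apply Proposition~\ref{prop:cor} to $b_j$, with radius $r_j$, $\delta=\frac12$ and a multiple of $\tau$ in $[r_j^{A+7},2r_j^{A+7}]$. This gives $\Phi_T(b_j;v,\tau)\leq1\wedge Cvr_j^{-4}\leq C\sqrt v\,4^{-j}$. Now sum over $j$.
\end{proof}

\section{Fast diffusion: the frozen environment}\label{S3}

In this section $V$ is sampled from $\mu$, and we study
\[
\cE(f)=\la V,f^2\ra-\kappa\|\nabla f\|^2,\qquad e(Q)=\sup\{\cE(f)\colon\|f\|=1,\ \mathrm{supp}\,f\subset Q\}.
\]
Section~\ref{S3.1} extracts the bulk term and Section~\ref{S3.2} bounds the upper tail of $e(Q)$.

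Split $\Lambda=\Lb+\Li$, where the bulk term $\Lb$ equals $0$ for $d=1$, $\sigma^2\log\kappa/(2\pi\kappa)$ for $d=2$ and $\Lambda$ for $d\geq3$. For $d\leq2$ the island term satisfies
\begin{equation}\label{GN}
\Li=\sup\big\{\sigma\sqrt{2d\log\kappa}\,\|g\|_4^2-\kappa\|\nabla g\|_2^2\colon g\in H^1(\R^d),\ \|g\|_2=1\big\}.
\end{equation}
This follows by optimising over dilations, using the definition of $K_2$ and the sharp inequality $\|g\|_4^4\leq3^{-1/2}\|g'\|_2\|g\|_2^3$ on $\R$. We use the scales
\[
\ell=(\kappa/\Lambda)^{1/2},\quad M=e^{(\log\kappa)^{1/5}},\quad\fl=(\log\kappa)^2,\quad\ell_0=\ell/M^2,\quad r=\ell M.
\]
Note that $M=\kappa^{o(1)}$ exceeds every power of $\fl$, and that
\begin{equation}\label{scales}
\ell^{-d/2}\asymp\Lambda/\sqrt{\log\kappa}\quad(d\leq2),\qquad\ell^{-d/2}\leq C\Lambda\kappa^{-1/2}\quad(d\geq3).
\end{equation}
A probability is \emph{overwhelming} if it is $1-O(\kappa^{-A})$ for all $A$.

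\subsection{Removal of the small scales}\label{S3.1}

Put $\Gamma=\Gamma_{\ell_0}$, $H=H_{\ell_0}$, $Y=\kappa^{-1}\Gamma*V$ and $\bar V=H*V$, so that $\kappa\Delta Y=\bar V-V$. We use the exponential change of variables of Hairer and Labb\'e \cite{HL}.

\begin{lemma}\label{lem:ren}
With overwhelming probability, uniformly over all $g$ supported in $Q_{\kappa^3}$, the function $f=e^Yg$ satisfies $\|f\|=(1+o(1))\|g\|$ and
\[
\cE(f)=\Lb\|g\|^2+\la\bar V,g^2\ra-\kappa\|\nabla g\|^2+o\big(\kappa\|\nabla g\|^2+\Lambda\|g\|^2\big).
\]
\end{lemma}

\begin{proof}
By (F4), $\|\nabla\Gamma\|\leq C\kappa/\ell$ and $\|\Gamma\|\leq C\kappa/M^2$. So by (F3) and \eqref{scales}, with overwhelming probability,
\begin{equation}\label{sup}
|Y|\leq\fl M^{-2},\quad|\nabla Y|\leq\fl/\ell,\quad|\bar V|\leq\fl\,\ell_0^{-d/2}\leq C\fl M^2\Lambda\qquad\text{on }Q_{2\kappa^3}.
\end{equation}
Summation by parts gives
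\[
\cE(f)=\big\la(V+\kappa e^{-Y}\Delta e^Y)e^{2Y},g^2\big\ra-\kappa\sum_{\{x,y\}}e^{Y(x)+Y(y)}[g(x)-g(y)]^2.
\]
The last sum is $(1+o(1))\|\nabla g\|^2$. By Taylor expansion and \eqref{sup}, the potential in the first term is $\bar V+Z+o(\Lambda)$, where
\[
Z(x)=\frac\kappa2\sum_{y\sim x}[Y(y)-Y(x)]^2+2Y(x)\bar V(x),\qquad|Z|\leq C\fl^2\Lambda.
\]
By (F4), $\mu(Z(x))=\sigma^2\kappa^{-1}(\|\nabla\Gamma\|^2+2\la\Gamma,H\ra)=\Lb+o(\Lambda)$.

The field $Z$ has range of dependence $C\ell_0$. A cube of side $\ell/M$ therefore splits into classes of at least $cM$ sites on which $Z$ is i.i.d. Truncate $Z$ at $C\fl^2\Lambda$ and apply Hoeffding's inequality to each class. With overwhelming probability, the average of $Z$ over every such cube in $Q_{2\kappa^3}$ is within $\Lambda M^{-1/4}$ of its mean. By (F5), replacing $Z$ by its cube averages changes $\la Z,g^2\ra$ by at most $C\fl^2M^{-1}\sqrt{\kappa\Lambda}\,\|g\|\|\nabla g\|$, which is an admissible error.
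\end{proof}

\subsection{Upper tail of the principal eigenvalue}\label{S3.2}

\begin{lemma}\label{lem:tail}
{\rm(a)} For boxes $Q\subset Q_{\kappa^3}$, the function $(e(Q)-M^3\Lambda)_+$ is negligible. The same holds with $2V$ in place of $V$.\\
{\rm(b)} For fixed $\eps>0$ and large $\kappa$, $\mu\big(e(Q_{4r})>(1+\eps)\Lambda\big)\leq\kappa^{-d(1+\eps/2)}$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:ren} and \eqref{sup}, the function in (a) vanishes with overwhelming probability. It is at most $\max_Q|V|$, so (a) follows. For $d\geq3$, \eqref{scales} and \eqref{sup} give $\bar V=o(\Lambda)$, which proves (b).

Let $d\leq2$. On the event of Lemma~\ref{lem:ren}, the inequality $e(Q_{4r})>(1+\eps)\Lambda$ forces $S\geq1-o(1)$, where
\[
S=\sup\big\{\la V,H*g^2\ra\colon\kappa\|\nabla g\|^2+(1+\eps)\Li\|g\|^2\leq1,\ \mathrm{supp}\,g\subset Q_{4r}\big\}.
\]

\step1 We show that $\mu(S)\to0$. Let $P_s$ average over dyadic cubes of side $s$. Choose powers of two $s_0\asymp\ell_0/M$ and $s_1\asymp\ell$, and write, with $s$ dyadic,
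\[
\bar V=(\bar V-P_{s_0}\bar V)+\sum_{s_0\leq s<s_1}(P_s\bar V-P_{2s}\bar V)+P_{s_1}\bar V.
\]
Only $M^C$ of these cubes meet $Q_{4r}$. On them, (F3) gives $\mu(\max|P_s\bar V|)\leq Cs^{-d/2}\log M$ and $\mu(\max|\bar V|)\leq\fl\,\ell_0^{-d/2}$. Admissible $g$ satisfy $\|g\|^2\leq C/\Lambda$ and $\|g\|\|\nabla g\|\leq C/(\ell\Lambda)$. Hence (F5) and \eqref{scales} give
\[
\mu(S)\leq C\ell^{-d/2}\Lambda^{-1}\big(\fl/M+(\log M)^2\big)\leq C(\log\kappa)^{-1/10}.
\]

\step2 We bound $\Sigma^2=\sup_g\sigma^2\|H*g^2\|^2\leq\sup_g\sigma^2\|g\|_4^4$. The multilinear interpolation $\tilde g$ of an admissible $g$ satisfies $\|\tilde g\|_2\leq\|g\|$, $\|\nabla\tilde g\|_2\leq\|\nabla g\|$ and
\[
\|g\|_4\leq\|\tilde g\|_4+C\|\nabla g\|\leq\|\tilde g\|_4+C\kappa^{-1/2}.
\]
Multiplying $\log\kappa$ by $1+\eps$ in \eqref{GN} multiplies the supremum by $(1+\eps)^{2/(4-d)}\leq1+\eps$. Therefore $\sigma\sqrt{2d(1+\eps)\log\kappa}\,\|\tilde g\|_4^2\leq1$, and
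\[
\Sigma^2\leq\frac{1+o(1)}{2d(1+\eps)\log\kappa}.
\]

\step3 Klein and Rio \cite[Theorem 1.1]{KR} proved the following. Let $S$ be a supremum of sums of independent centred terms bounded by $b$, each sum having variance at most $\Sigma^2$. Then $S$ exceeds its mean by $x$ with probability at most $\exp\{-x^2/(2\Sigma^2+4b\,\mu(S)+3bx)\}$. Truncate $V$ at $\fl$ and recentre it. This changes $S$ by $O(\kappa^{-A})$ for every $A$, in mean and with overwhelming probability. We may then take $b=C\fl\,\ell_0^{-d}/\Lambda\leq\kappa^{-1/4}$. Steps 1--2 yield $\mu(S\geq1-o(1))\leq\kappa^{-d(1+\eps)+o(1)}$.
\end{proof}

\section{Fast diffusion: proof of Theorem~\ref{th:fast}}\label{S4}

Section~\ref{S4.1} proves the upper bound and Section~\ref{S4.2} the lower bound. Fix a small $\eps>0$, and write $e_t(Q)$ for $e(Q)$ evaluated at $\xi_t$. Since $\cK\geq1$, differentiating the $\ell^2$-norm of the solution in $Q$ gives
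\begin{equation}\label{energy}
U^Q_{s,t}(x,y)\leq\exp\int_s^te_{s'}(Q)\,ds'.
\end{equation}

\subsection{Upper bound}\label{S4.1}

Fix $\delta>0$ with $1+6\delta<(1-\delta)(1+\eps/2)$. Put $v=\kappa^{1+\delta}/\ell\geq1$, $\tau=r^{2+3\delta}$ and $T=n\tau$. A trajectory of $X$ defines a corridor, with $x_i=X_{i\tau}$ and with $\rho_i$ the maximal distance from $x_i$ during $[i\tau,(i+1)\tau]$. Let $\rho=\sum_i\rho_i$. At most $(Cw\tau)^{(d+1)n}$ corridors have $\rho\leq wT$. So, by \eqref{energy},
\begin{equation}\label{sumcor}
E_0\big(e^{\int_0^TV(X_t,t)dt};\,\rho\leq wT,\,X_T=0\big)\leq(Cw\tau)^{(d+1)n}\exp\sup_\cC\int_0^Te_t(\cC_t)\,dt,
\end{equation}
with the supremum over $(w,\tau)$-corridors.

Take functions $\varphi_k$ supported in boxes of radius $r$, with $\sum_k\varphi_k^2=1$ and $\sum_k|\nabla\varphi_k|^2\leq Cr^{-2}$. Then $\cE(f)\leq\sum_k\cE(\varphi_kf)+C\kappa r^{-2}\|f\|^2$. Hence, for every box $Q$,
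\begin{equation}\label{ims}
e(Q)\leq\max_{x\in Q}e(Q(x,2r))+C\Lambda M^{-2}.
\end{equation}

\step1 We treat $\rho\leq vT$. By Lemma~\ref{lem:tail}(a),
\[
e(Q_{2r})\leq(1+\eps)\Lambda+M^3\Lambda b+F,
\]
where $b=1\{e(Q_{2r})>(1+\eps)\Lambda\}$ and $F$ is negligible. Apply Proposition~\ref{prop:cor} to $b$ with radius $2r$. We have $v\tau/r\leq\kappa^{1+5\delta}$, and $q\leq\kappa^{-d(1+\eps/2)}$ by Lemma~\ref{lem:tail}(b). So $\Phi_T(b;v,\tau)\leq\kappa^{-c}$. Corollary~\ref{cor:neg} takes care of $F$. The prefactor in \eqref{sumcor} is $e^{o(\Lambda)T}$, because $\tau\geq\kappa/\Lambda$. By Markov's inequality, for large $\kappa$ the right-hand side of \eqref{sumcor} with $w=v$ is at most $e^{(1+2\eps)\Lambda T}$ with probability at least $\frac34$, for every $n$.

\step2 We treat $wT<\rho\leq2wT$ with $w=2^jv$, $j\geq0$. Conjugating $\kappa\Delta^\cK$ with $e^{a|\cdot-x|}$ gives $P_x(X_t=y)\leq e^{-a|y-x|+C\kappa a^2t}$ for $0\leq a\leq1$. The probability of visiting $y$ before time $\tau$ is at most $C\kappa\int_0^{\tau+1}P_x(X_t=y)\,dt$. Take $a=2/\ell$ and sum over $y$, to get $\sup_xE_xe^{\rho_0/\ell}\leq\kappa^Ce^{C\Lambda\tau}$. Since $v/\ell=\kappa^\delta\Lambda$, the Markov property yields
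\[
P_0(\rho>wT)\leq\exp(-2^{j-1}\kappa^\delta\Lambda T).
\]
Now use Cauchy-Schwarz, followed by \eqref{sumcor}, \eqref{ims} and Lemma~\ref{lem:tail}(a) for $2V$. The trajectories under consideration contribute at most
\[
\exp\big\{T\big(-2^{j-2}\kappa^\delta\Lambda+C(M^3+j)\Lambda+Z_j\big)\big\},
\]
where $Z_j\geq0$ and $\E Z_j\leq2^{j/2}\kappa^{-2}$ by Corollary~\ref{cor:neg}. With probability at least $\frac34$ we have $Z_j\leq2^j\Lambda$ for all $j$, and then the sum over $j$ is at most $1$.

Thus $U_{0,T}(0,0)\leq1+e^{(1+2\eps)\Lambda T}$ with probability at least $\frac12$. Letting $T\to\infty$, we obtain $\lambda\leq(1+2\eps)\Lambda$.\qed

\subsection{Lower bound}\label{S4.2}

By \eqref{pocket} with $k$ close to $1$, and the regular variation of $\Lambda$, it suffices to treat $\cK\equiv1$. Put $\tau=\ell^2M^{-12}$, $D=\kappa\ell M^{-13}$ and $Q=Q_D$.

\step1 We construct a test function that selects the best island. Let $g$ be $g_0(\cdot/\ell)$ normalised in $\ell^2(\Z^d)$, for a fixed smooth compactly supported $g_0\geq0$. We can choose $g_0$ such that, for large $\kappa$,
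\[
\sigma\sqrt{2d\log\kappa}\,\|g^2\|-\kappa\|\nabla g\|^2\geq\Li-\eps\Lambda.
\]
For $d\leq2$ this follows from \eqref{GN} by scaling. For $d\geq3$ we take $g_0$ spread out. Place $\kappa^{d-o(1)}$ translates $g_i$ of $g$ in $Q$, with supports at distance at least $\ell$ from each other. The variables $J_i=\la\bar V,g_i^2\ra$ are i.i.d., with variance $(1+o(1))\sigma^2\|g^2\|^2$. Each coefficient of $V$ in $J_i$ is at most $C\ell^{-d/2}$ times the standard deviation. So Cram\'er's moderate deviation estimate applies at $O(\sqrt{\log\kappa})$ standard deviations, and gives
\[
\mu(\max_iJ_i)\geq(1-o(1))\,\sigma\sqrt{2d\log\kappa}\,\|g^2\|.
\]

With $\beta=M/\Lambda$, let $f(x,\eta)$ be proportional to $\sum_ie^{Y(x)+\beta J_i}g_i(x)$, normalised so that $\sum_xf(x,\eta)^2=1$ for every $\eta$. The average of the $J_i$ with weights $e^{2\beta J_i}$ is at least $\max_iJ_i-C\beta^{-1}\log\kappa$. So Lemma~\ref{lem:ren}, together with the bound $\cE(f)\geq-4d\kappa-\max_Q|V|$ off its event, gives
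\begin{equation}\label{test}
\mu(\cE(f))\geq(1-2\eps)\Lambda.
\end{equation}

Before normalisation, $f(x,\eta)$ depends on $\eta$ through a factor $e^{\la a_x,\eta\ra}$, with
\[
\|\nabla a_x\|\leq C\kappa^{-1}\|\nabla\Gamma\|+C\beta\|\nabla g^2\|\leq CM/\ell
\]
by \eqref{scales}. A particle jump across an edge $e$ changes $f$ by a vector of squared norm at most $C\sum_xf(x,\eta)^2(\nabla_ea_x)^2$. The largest relevant jump rate has mean at most $C\log\kappa$. Hence
\begin{equation}\label{slowf}
\cD_f:=\sum_x\cD(f(x,\cdot))\leq M^3\ell^{-2}=M^{-9}/\tau.
\end{equation}

\step2 We show that the solution follows $f$ for a time $\tau$. Start $(X,\xi)$ from $f(x,\eta)^2\mu(d\eta)$, and consider three laws on $[0,\tau]$:
\begin{itemize}
\item under $\Q^0$, the processes $X$ and $\xi$ evolve independently with their usual rates;
\item under $\Q^1$, the rate of a step $x\to y$ is multiplied by $f(y,\eta)/f(x,\eta)$;
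\item under $\Q$, in addition, the rate of $\eta\to\eta'$ is multiplied by $f(x,\eta')/f(x,\eta)$.
\end{itemize}
Under $\Q$ the process is stationary and reversible, so each $\xi_t$ has law $\mu$. In the Girsanov formula for the relative entropy, the logarithmic terms cancel by reversibility. This leaves the Donsker-Varadhan identities
\[
\mathrm{Ent}(\Q|\Q^1)=\tau\cD_f,\qquad\mathrm{Ent}(\Q|\Q^0)=\tau\cD_f+\tau\kappa\,\mu(\|\nabla f\|^2).
\]
Under $\Q^1$ the environment has law $\P$. By Pinsker's inequality and \eqref{slowf}, its law under $\Q$ is within $M^{-4}$ of $\P$ in total variation.

Put $\Xi=\big(\log\sum_{x,y}f(x,\xi_0)^2U^Q_{0,\tau}(x,y)\big)_+$. Apply the entropy inequality conditionally on the trajectory of $\xi$. By the chain rule, the conditional entropy has mean at most $\mathrm{Ent}(\Q|\Q^0)$. So
\[
\E_\Q\,\Xi\geq\tau\mu(\cE(f))-\tau\cD_f.
\]
On the other hand, \eqref{energy} and Lemma~\ref{lem:tail}(a) give $0\leq\Xi\leq2M^3\Lambda\tau+\int_0^\tau F(\xi_t)\,dt$ with $F$ negligible. Hence $\E\,\Xi\geq\E_\Q\,\Xi-\tau\mu(F)-2M^{-1}\Lambda\tau$. Since $\Lambda\tau=\kappa M^{-12}$, \eqref{test} yields
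\begin{equation}\label{Xi}
\E\,\Xi\geq(1-3\eps)\Lambda\tau.
\end{equation}

\step3 We show that travelling within $Q$ is cheap: for $t\in[\eps\tau,\tau]$,
\begin{equation}\label{travel}
\E\max_{x,y\in Q}\big(\log U_{0,t}(x,y)\big)_-=o(\Lambda\tau).
\end{equation}
Let $\pi_s$ be the law at time $s$ of the random walk bridge from $(x,0)$ to $(y,t)$. By Jensen's inequality,
\[
\log U_{0,t}(x,y)\geq\log P_x(X_t=y)+\int_0^t\la V(\cdot,s),\pi_s\ra\,ds.
\]
Tilt the walk so that its mean position at time $t$ is $y$. The tilt is bounded, because $|x-y|\leq\kappa t$. The local limit theorem for the tilted walk gives
\[
\log P_x(X_t=y)\geq-\frac{CD^2}{\kappa t}-C\log\kappa,\qquad\|\pi_s\|\leq C\big(1+\kappa[s\wedge(t-s)]\big)^{-d/4}.
\]
The first bound is $O(\kappa M^{-14})=o(\Lambda\tau)$. By (F3) and the second bound, the integral contributes at most $C\tau(\kappa\tau)^{-(d\wedge3)/4}\log\kappa$ to \eqref{travel}. This is $o(\Lambda\tau)$ as well.

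Finally, go from $0$ to $x$ in time $\eps\tau$, from $x$ to $y$ in time $\tau$, and back to $0$ in time $\eps\tau$. Choose $x,y\in Q$ to maximise the weight of the middle piece. The logarithm of that weight is at least $\Xi-C\log\kappa$ when $\Xi>0$, and is controlled by \eqref{travel} otherwise. By stationarity and \eqref{Xi}--\eqref{travel},
\[
(1+2\eps)\tau\lambda\geq\E\log U_{0,(1+2\eps)\tau}(0,0)\geq(1-4\eps)\Lambda\tau.
\]
This completes the proof of Theorem~\ref{th:fast}.\qed

\section{Slow diffusion: last passage problem and chaining}\label{S5}

Section~\ref{S5.1} reduces Theorem~\ref{th:slow} to a statement about slow paths. Sections~\ref{S5.2}--\ref{S5.3} provide the upper estimates that it needs.

\subsection{Reduction to a last passage problem}\label{S5.1}

For a field $\phi$ put $I_\phi(X)=\int_0^T\phi(X_t,t)\,dt$, and put $I_W(X)=\int_0^TW(X_t,dt)$. Let $S_T(v)=\sup_{\cP_T(v)}I_V$. Every path in $\cP_T(v)$ lies in a $(v,1)$-corridor. So Corollary~\ref{cor:neg} gives, for fixed $A$,
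\begin{equation}\label{trunc}
\E\sup_{\cP_T(v)}I_{(|V|-z)_+}\leq C\sqrt v\,z^{-A}T,\qquad v\geq1,\ z\geq2.
\end{equation}
In particular, $\E S_T(v)\leq C\sqrt v\,T$ for $v\geq1$. Paths can be concatenated, so Kingman's theorem shows that
\[
\Theta(v)=\lim_{T\to\infty}S_T(v)/T=\sup_{T>0}\E S_T(v)/T
\]
exists a.s.\ and in mean. It is finite and non-decreasing in $v$.

\begin{proposition}\label{prop:lpp}
As $v\downarrow0$, $\Theta(v)\sim\alpha_d\sigma\sqrt v$ with $0<\alpha_d<\infty$ for $d\geq2$, and $\Theta(v)\asymp\sqrt v\,(\log(1/v))^{3/4}$ for $d=1$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{th:slow}, given Proposition~\ref{prop:lpp}]
Put $L=\log(1/\kappa)$ and fix $\eps>0$.

\step1 For $v\geq L^{-4}$ and $\kappa$ small, the walk makes more than $vT$ jumps with probability at most $(C\kappa/v)^{vT}\leq e^{-(1-\eps)LvT}$. By Markov's inequality, with probability $1-C/L$ we have $S_T(2^{j+1})\leq2^{j-1}LT$ for all $j\geq0$. On that event, the trajectories with more than $T$ jumps contribute at most $1$ to $U_{0,T}(0,0)$. Sort the others according to a finite geometric partition of $[L^{-4},1]$ with ratio at most $1+\eps$, and let $T\to\infty$. This gives
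\[
\lambda\leq\Theta(L^{-4})\vee\sup_{0<v\leq1}[\Theta(v)-(1-2\eps)Lv].
\]
The upper bounds now follow from Proposition~\ref{prop:lpp}.

\step2 Take $v\leq1$ and an optimal path in $\cP_T(v)$, with jump times $t_1,\dots,t_m$. Put $t_1'=\lceil t_1\rceil$, $t_j'=\lceil t_j\rceil\vee(t'_{j-1}+1)$ and $T'=(1+v)T+2$. With probability at least $\kappa^me^{-C\kappa T'}$, the walk makes precisely the steps of this path before time $T'$, the $j$-th one during $[t_j',t_j'+1)$. The two trajectories then differ only on $\bigcup_j[t_j,t'_j+1]$. This set is covered by the intervals $[t_j,\lceil t_j\rceil]$ and $[t_j',t_j'+1]$, so its measure is at most $2m$. On this set and on $[T,T']$ we use \eqref{trunc} with $z=\sqrt L$, and obtain
\[
(1+v)\lambda\geq\Theta(v)-(L+C\sqrt L)v-CL^{-2}.
\]
Choose $v=(\alpha_d\sigma/2L)^2$ for $d\geq2$, and $v=c(\log L)^{3/2}L^{-2}$ with $c$ small for $d=1$.
\end{proof}

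\subsection{A maximal inequality}\label{S5.2}

\begin{lemma}\label{lem:max}
For small $v$ there are random variables $\Upsilon_T\geq0$, with $\E\Upsilon_T\leq vT$, that have the following property. Let $\Psi$ be a set of at most $e^{hT}$ functions $\psi_t(x)$, piecewise constant in $t$. Suppose that each is supported in a $(1,v^{-6})$-corridor and satisfies
\[
|\nabla\psi_t|\leq2,\qquad\|\nabla\psi_t\|^2\leq v^{-3},\qquad\int_0^T\|\nabla\psi_t\|^2dt\leq aT.
\]
Then, for some $\zeta\geq0$ with $\E\zeta\leq C(\sqrt{a/h}+v^{-1/10})$,
\[
\max_\Psi\Big|\int_0^T\la V(\cdot,t),\Delta\psi_t\ra\,dt\Big|\leq CT\big(\sqrt{ah}+hv^{-1/10}\big)+\Upsilon_T+\zeta.
\]
\end{lemma}

\begin{proof}
Given $f$, put $\phi(x)=\mu(\eta(x)f^2)^{1/2}$. By reversibility,
\[
\phi(x)^2-\phi(y)^2=\mu\big(c_{xy}[f(\eta)^2-f(\eta^{x,y})^2]\big).
\]
By Cauchy-Schwarz, the square of this is at most $2\cD_{xy}(f)[\phi(x)^2+\phi(y)^2]$. Hence $\|\nabla\phi\|^2\leq2\cD(f)$.

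Tile $\Z^d$ by cubes of side $R=v^{-1/10}$, and denote cube averages by a bar. Put $w(x)=\sum_{y\sim x}[\psi(y)-\psi(x)]^2\leq8d$. Summation by parts and the Poincar\'e inequality give
\[
\beta|\gamma\la\phi^2,\Delta\psi\ra|\leq\tfrac14\|\nabla\phi\|^2+C\beta^2\la w,\phi^2\ra,\qquad
\la w,\phi^2\ra\leq2\la w,\overline{\phi^2}\ra+CR^2\|\nabla\phi\|^2.
\]
So (F1) applies to $\pm\beta\la V,\Delta\psi\ra-C\beta^2\la w,\bar\eta\ra$ whenever $0<\beta\leq c/R$.

Let $F$ be the largest excess over $2\nu$ of the density in a cube of side $R$ inside $Q_{2R}$. This function is negligible, and
\[
\la w,\bar\eta\ra\leq2\|\nabla\psi\|^2\big(2\nu+\max_{x\in\mathrm{supp}\,\psi}F\circ\theta_x\big).
\]
Take $\Upsilon_T=Cv^{-3}\sup_\cC\int_0^T\max_{x\in\cC_t}F(\theta_x\xi_t)\,dt$, whose mean is bounded by Corollary~\ref{cor:neg}. The union bound in (F1) with $\beta=\sqrt{h/a}\wedge(c/R)$ completes the proof.
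\end{proof}

\subsection{Chaining}\label{S5.3}

For $X\in\cP_T(v)$ and $j\geq0$, let $X^j$ be the path with the jump times rounded down to multiples of $2^{-j}/v$. For a functional $Z$ write
\[
[\![Z]\!]=\limsup_{T\to\infty,\ vT\in2^\N}\frac1T\,\E\sup_{X\in\cP_T(v)}|Z(X)|.
\]

\begin{lemma}\label{lem:chain}
As $v\downarrow0$ with $j$ and $R$ fixed, and with $C$ independent of $j$ and $R$:\\
{\rm(a)} $[\![I_V(X)-I_V(X^j)]\!]\leq(C2^{-j/4}+o(1))\sqrt v$;\\
{\rm(b)} $[\![I_{H_R*V}]\!]\leq(CR^{-1/8}+o(1))\sqrt v$ for $d\geq2$;\\
{\rm(c)} $[\![I_V]\!]\leq C\sqrt v\,(\log(1/v))^{3/4}$ for $d=1$.\\
Parts {\rm(a)} and {\rm(b)} also hold with $W$ in place of $V$.
\end{lemma}

\begin{proof}
Let $H=\delta_0$ in (a) and (c), and $H=H_R$ in (b).

\step1 We remove the largest scales. Put $R_1=v^{-2}$ and $\psi^x=(H*\Gamma_{R_1})(\cdot-x)$. Then
\[
(H*V)(x)=-\la V,\Delta\psi^x\ra+(H*H_{R_1}*V)(x).
\]
The last term is at most $v^{2/3}$ in absolute value, up to a negligible function. By Corollary~\ref{cor:neg} it contributes $o(\sqrt v)$.

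Write $\|\phi\|_{-1}^2=\la\phi,(-\Delta)^{-1}\phi\ra$. Since $|1-\widehat H_{R_1}|\leq2$, Plancherel's theorem gives
\begin{equation}\label{metric}
\tfrac14\|\nabla(\psi^x-\psi^y)\|^2\leq\|H*(\delta_x-\delta_y)\|_{-1}^2\leq\Res(x,y)\wedge C|x-y|^2\|H\|^2.
\end{equation}
This is always at most $C|x-y|$. In case (b), $\Res(x,y)\leq C\log(1+|x-y|)$ and $\|H\|^2\leq CR^{-2}$. A geometric mean with weights $\frac78$ and $\frac18$ then bounds \eqref{metric} by $CR^{-1/4}|x-y|^{1/2}$.

We will approximate $X$ by a chain of $O(\log(1/v))$ trajectories. To each link $(X',X'')$ we apply Lemma~\ref{lem:max}, with $\psi_t=\psi^{X'_t}-\psi^{X''_t}$. Every point of every approximant lies within $Cv^{-4}$ in space and $Cv^{-5}$ in time of a point visited by $X$. So $\psi$ is supported in a $(1,v^{-6})$-corridor: as $\rho_i$ take $v^{-5}$ plus the number of jumps of $X$ in the time blocks $i-1$, $i$ and $i+1$. The terms $hv^{-1/10}$ and $\Upsilon_T/T$ will add up to $o(\sqrt v)$. The terms $\zeta/T$ vanish as $T\to\infty$, because the number of families used does not depend on $T$. So only the terms $\sqrt{ah}$ have to be summed.

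From now on we measure time in units of $1/v$. Then $X$ lives on $[0,n]$, with $n=vT$, and has at most $n$ jumps.

\step2 We treat the short time scales. There are at most $e^{C(i+1)n}$ paths $X^i$. Each determines $X^{i-1}$, and $\int_0^n|X^i-X^{i-1}|\,dt\leq2^{-i}n$. This link therefore has $h=Civ$ and $a=C2^{-i}$, with an extra factor $R^{-1/4}$ in $a$ in case (b). Stop at the first $i$ with $2^{-i}\leq v$. Then $X$ and $X^i$ differ during at most a fraction $v$ of the time. Truncating $|H*V|$ at $v^{-1/10}$ and using Corollary~\ref{cor:neg}, we see that this last link contributes $O(v^{9/10})$. Summation over $i>j$ gives (a). Summation over $i>0$ reduces (b) and (c) to the paths $X^0$.

\step3 We treat the long time scales. The graph of $X^0$, padded with steps of length zero, is a nearest-neighbour path $g\colon[0,2n]\to\R^{1+d}$ from $(0,0)$ to $(n,0)$. Let $2^N\asymp v^{-4}$. For $k\leq N$, let $g_k$ be the linear interpolation of $g$ between the multiples of $2^k$. The differences $g_k'-g_{k+1}'$ are orthogonal in $L^2$. So the numbers
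\[
a_k=(2n)^{-1/2}\|g_k'-g_{k+1}'\|_{L^2},\qquad k<N,
\]
satisfy $\sum_ka_k^2\leq1$. Redefine $a_0=1$ and put $a_N=1$. Let $b_k$ be $\max_l2^{-|k-l|}a_l$ rounded up to a power of two. Then
\[
a_k\vee2^{-k}\leq b_k\leq1,\qquad\tfrac12\leq b_{k+1}/b_k\leq2,\qquad\sum_kb_k^2\leq C.
\]
There are at most $3^N$ such sequences, and we treat the paths with a given sequence $(b_k)$ together.

Round the vertices of $g_k$ down to the lattice $2^kb_k\Z^{1+d}$, and call the resulting polygon $\tilde g_k$. Then $\tilde g_0=g$. Each $\tilde g_k$ has the same endpoints as $g$, bounded speed and a non-decreasing time coordinate. Moreover,
\begin{equation}\label{dev}
\sum_{0\leq i\leq2n/2^k}|\tilde g_k-\tilde g_{k+1}|(2^ki)\leq Cnb_k.
\end{equation}
So, on average, a vertex of $\tilde g_k$ lies within $C$ lattice spacings of the corresponding point of $\tilde g_{k+1}$. Given $\tilde g_{k+1}$, there are therefore at most $\exp(Cn2^{-k})$ choices for $\tilde g_k$. There are at most $\exp(Cn2^{-N})$ choices for $\tilde g_N$. Hence there are at most $\exp(Cn2^{-k})$ pairs $(\tilde g_k,\tilde g_{k+1})$.

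Each $\tilde g_k$ is the completed graph of a function of time. Let $X_{[k]}$ be the integer part of that function. In each spatial coordinate, the linear homotopy between $\tilde g_k$ and $\tilde g_{k+1}$ covers the planar region between the two graphs. The area of this region is thus at most $C\int_0^{2n}|\tilde g_k-\tilde g_{k+1}|$. By \eqref{dev} and $2^kb_k\geq1$,
\[
\int_0^n|X_{[k]}-X_{[k+1]}|\,dt\leq Cn2^kb_k.
\]

The $k$-th link has $h=Cv2^{-k}$. In case (c) it has $a=C2^kb_k$, and H\"older's inequality gives
\[
\sum_{k<N}\sqrt{ah}\leq C\sqrt v\sum_{k<N}b_k^{1/2}\leq C\sqrt v\,N^{3/4}.
\]
In case (b), Jensen's inequality allows $a=CR^{-1/4}2^{k/2}$, and the sum is at most $CR^{-1/8}\sqrt v$. The remaining term $\psi_t=\psi^{X_{[N]}(t)}$ has $a=CR_1$ and $h=Cv2^{-N}$, so it contributes $O(v^{3/2})$. This proves (b) and (c).

\step4 For $W$ use the same chains, with the Gaussian maximal inequality in place of Lemma~\ref{lem:max}. An increment of $H*W$ between $x$ and $y$ has variance $2\|H*(\delta_x-\delta_y)\|_{-1}^2$ per unit time, so no cutoff $R_1$ is needed. In Step 2 let $i\to\infty$, using that $I_W$ is continuous in the jump times. In Step 3 take $b_k\equiv1$ and $2^N=n$. The top level then consists of a bounded number of Gaussian variables with variance $O(T\log T)$, which contribute nothing in the limit.
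\end{proof}

\section{Slow diffusion: Gaussian coupling and proof of Proposition~\ref{prop:lpp}}\label{S6}

Section~\ref{S6.1} couples $\xi$ with $W$, uniformly along slow paths. Sections~\ref{S6.2} and \ref{S6.3} treat $d\geq2$ and $d=1$, respectively.

\subsection{Coupling}\label{S6.1}

For an oriented edge $e=(y,z)$ write $\nabla_e\psi=\psi(z)-\psi(y)$. We realise $W$ as $W(x,t)=\sum_e\nabla_e\varphi^x\,B_e(t)$. Here the $B_e$ are independent Brownian motions, and $\varphi^x$ is a finite-energy solution of $-\Delta\varphi^x=\delta_x-\delta_0$. Then
\begin{equation}\label{WR}
(W-H_R*W)(x,t)=\sum_e\nabla_e[\Gamma_R(\cdot-x)]\,B_e(t).
\end{equation}

\begin{lemma}\label{lem:couple}
Let $s$ be large, $R\leq s$ and $T\in s\N$. Let $\cP$ be the set of paths in $\cP_T(2/s)$ that jump only at multiples of $s$. There is a coupling of $\xi$ and $W$ such that
\[
\E\max_\cP\big|I_{V-H_R*V}-\sigma I_{W-H_R*W}\big|\leq CR^{d+1}s^{-13/24}\,T.
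\]
\end{lemma}

\begin{proof}
Since $W$ is symmetric, we may assume that $\gamma>0$. Note that $|\cP|\leq e^{CT/s}$.

\step1 Let $N_{e,i}$ be the number of particle jumps along $e$ during $T_i=[is,(i+1)s]$, and let $A_{e,i}=\int_{T_i}c_e(\xi_t)\,dt$. The counting processes attached to the different pairs $(e,i)$ have continuous compensators and no common jumps. By Meyer's time change theorem \cite{Me}, on an enlarged space there are independent rate-one Poisson processes $\Pi_{e,i}$ with $N_{e,i}=\Pi_{e,i}(A_{e,i})$.

The quantile coupling \cite{KMT} provides standard normal variables $Z_{e,i}$ such that the pairs $(\Pi_{e,i},Z_{e,i})$ are i.i.d.\ and $\Pi_{e,i}(\chi s)-\chi s-\sqrt{\chi s}\,Z_{e,i}$ has exponential tails, uniformly in $s$. Let $B_e$ have increment $\sqrt s\,Z_{e,i}$ over $T_i$. Put
\[
\zeta_{e,i}=\sup_{u\geq0}\big(|\Pi_{e,i}(u)-u-\sqrt{\chi s}\,Z_{e,i}|-s^{-11/24}|u-\chi s|\big).
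\]
Apply Doob's inequality to the exponential martingales of $\Pi_{e,i}$, forwards and backwards from $\chi s$. This gives $\E\exp(cs^{-11/24}\zeta_{e,i})\leq C$. By definition,
\begin{equation}\label{kmt}
|N_{e,i}-A_{e,i}-\sqrt{\chi s}\,Z_{e,i}|\leq\zeta_{e,i}+s^{-11/24}|A_{e,i}-\chi s|.
\end{equation}

\step2 Let the path be at $x_i$ during $T_i$, and put $\psi=\Gamma_R(\cdot-x_i)$. Since $\sum_ec_e(\eta)\nabla_e\psi=\la\eta,\Delta\psi\ra$, conservation of particles gives
\[
\int_{T_i}(V-H_R*V)(x_i,t)\,dt=\gamma\sum_e\nabla_e\psi\,(N_{e,i}-A_{e,i})-\gamma\la\xi_{(i+1)s}-\xi_{is},\psi\ra.
\]
Compare this with \eqref{WR}, using \eqref{kmt}. The sums have $O(R^d)$ terms, $|\nabla\psi|\leq1$ and $|\psi|\leq CR$. So it is enough to prove the following three bounds. In them, $e_i$ and $y_i$ are the translates by $x_i$ of a fixed edge and a fixed site of $Q_{2R+2}$:
\begin{gather}
\E\max_\cP\sum_i\zeta_{e_i,i}\leq Cs^{-13/24}T,\label{b1}\\
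\E\max_\cP\sum_i|A_{e_i,i}-\chi s|\leq Cs^{-1/12}T,\label{b2}\\
\E\max_\cP\sum_i[\xi(y_i,is)+\xi(y_i,(i+1)s)]\leq Cs^{-11/12}T.\label{b3}
\end{gather}
All these edges and sites lie in a $(C,s)$-corridor, so negligible functions can be discarded by Corollary~\ref{cor:neg}.

\step3 The bound \eqref{b1} follows from independence and the union bound.

For \eqref{b2}, put $z=s^{1/12}$ and $\tilde c=c_e\wedge z$. Let $\bar c$ be the conditional expectation of $\tilde c$ given the particle number in a cube of side $s^{1/4}$ around $e$. The function $c_e-\tilde c$ is negligible. So is $(|\bar c-\chi|-s^{-1/12})_+$, by (F3) and the binomial or hypergeometric form of the conditional law. By (F2), when $\mu(f^2)=1$,
\[
|\mu((\tilde c-\bar c)f^2)|=|\mu((\tilde c-\bar c)(f^2-\bar f^{\,2}))|\leq Czs^{1/4}\cD(f)^{1/2}.
\]
So (F1) applies to $\pm\beta(\tilde c-\bar c)-C\beta^2z^2s^{1/2}$. Take a union bound over $\cP$ and over one sign for each interval $T_i$, and optimise over $\beta$. The contribution of $\tilde c-\bar c$ is then at most $Czs^{-1/4}T=Cs^{-1/6}T$. This proves \eqref{b2}.

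For \eqref{b3}, consider the unit subinterval of $T_i$ adjacent to either endpoint. The value of $\xi(y_i,\cdot)$ at that endpoint is at most its integral over the subinterval plus the number of jumps to or from $y_i$ in it. For a fixed path, the total number $N$ of these jumps and its compensator $A$ satisfy $\E e^{N-2A}\leq1$. Hence $\E\max_\cP(N-2A)\leq CT/s$. Both $A$ and the integrals are bounded by integrals of at most $C$ occupation numbers over a time set of measure $2T/s$. Truncating these at $z$ gives \eqref{b3}.
\end{proof}

\subsection{Dimensions $d\geq2$}\label{S6.2}

On each time interval of length $2$, a path may choose between $0$ and a fixed neighbour of $0$. This shows that $\alpha_d>0$. To see that $\alpha_d<\infty$, write
\[
I_W(X)=[I_W(X)-I_W(X^j)]+I_{H_R*W}(X^j)+I_{W-H_R*W}(X^j).
\]
Lemma~\ref{lem:chain} bounds the first two terms. The third ranges over $e^{O(T)}$ Gaussian variables with variance $O(T)$. By Brownian scaling, $\frac1T\E\sup_{\cP_T(v)}I_W\to\alpha_d\sqrt v$, so $\alpha_d$ is finite.

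Decompose $I_V$ in the same way, and compare the third terms by Lemma~\ref{lem:couple} with $s=2^{-j}/v$. For fixed $j$ and $R$ the coupling error is $O(v^{13/24})=o(\sqrt v)$. Hence
\[
\limsup_{v\downarrow0}\big|\Theta(v)/\sqrt v-\sigma\alpha_d\big|\leq C(2^{-j/4}+R^{-1/8}).
\]
Let $j,R\to\infty$.\qed

\subsection{Dimension $d=1$}\label{S6.3}

The upper bound is Lemma~\ref{lem:chain}(c). For the lower bound, let $N$ be the largest integer with $m=64^N\leq v^{-1/200}$, and put $s=1/v$ and $T=ms$. The increments of $W$ over the intervals $T_i$ have the form $\sqrt{2s}\,\beta_i(x)$, where the $\beta_i$ are independent two-sided standard Brownian motions.

\step1 We construct a family of paths. For $1\leq k\leq N$, divide $[0,m]$ into $m_k=m/64^k$ equal intervals. On each of them place a tent function with slopes $\pm N^{-1/2}$ that vanishes at the endpoints. Let $x$ be the sum of all these tents, each multiplied by a sign. There are at most $2^m$ such functions. The derivatives of the tents are orthogonal, so $\int_0^m(x')^2=m$ and $\int_0^m|x'|\leq m$. The path that sits at $\lfloor x(i)\rfloor$ during $T_i$ therefore has at most $2m$ jumps and stays in $Q_m$. Let $\mathcal F\subset\cP_T(2v)$ be the set of these paths.

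\step2 We choose the signs so as to make $G(x)=\sum_{i<m}\beta_i(x(i))$ large, level by level from $k=N$ down to $k=1$. Fix a pattern of signs at the levels above $k$. The two signs of a level-$k$ tent change $G$ by two independent centred Gaussians with variance $w_k^2=\frac1464^{2k}N^{-1/2}$. Different tents at this level give independent pairs.

The best choice at level $k$ therefore gains $m_kw_k/\sqrt\pi$ on average. The gain is a $\sqrt{m_k}\,w_k$-Lipschitz function of standard Gaussians. There are at most $2^{m_k/63}$ patterns above level $k$. By Gaussian concentration, the smallest gain among all these patterns has mean at least
\[
m_kw_k\Big(\frac1{\sqrt\pi}-\sqrt{\frac{2\log2}{63}}\Big)\geq\tfrac15\,mN^{-1/4}.
\]
Summing over $k$, we get $\E\max_xG(x)\geq\frac15mN^{3/4}$. Passing from $x$ to $\lfloor x\rfloor$ changes $G$ by a Gaussian with variance at most $m$, and so changes the expected maximum by $O(m)$. Since $m\sqrt s=\sqrt v\,T$,
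\[
\E\max_{\mathcal F}I_W\geq cN^{3/4}\sqrt v\,T.
\]

\step3 We transfer this bound to $V$. Take $R=m^2$, and let $0$ denote the path that does not move. Up to a centred term that does not depend on $X$, the difference $I_V(X)-\sigma I_W(X)$ equals
\[
[I_{V-H_R*V}-\sigma I_{W-H_R*W}](X)+[I_{H_R*V}(X)-I_{H_R*V}(0)]-\sigma[I_{H_R*W}(X)-I_{H_R*W}(0)].
\]
For each bracket, the maximum over $\mathcal F$ of its absolute value has mean $O(\sqrt v\,T)$. For the first this is Lemma~\ref{lem:couple}, since $R^2\leq v^{-1/50}$. For the other two, the right-hand side of \eqref{metric} is at most $Cm^2/R=C$, and $|\mathcal F|\leq e^{vT}$. So the second is covered by Lemma~\ref{lem:max} with $a=C$ and $h=v$, as in Step 1 of the proof of Lemma~\ref{lem:chain}. The third is covered by the Gaussian maximal inequality. We conclude that
\[
\Theta(2v)\geq\frac1T\,\E\max_{\mathcal F}I_V\geq(cN^{3/4}-C)\sqrt v.
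\]
Since $N\asymp\log(1/v)$, this proves Proposition~\ref{prop:lpp}, and with it Theorem~\ref{th:slow}.\qed

\end{document}
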